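# Klein–Gordon particles in exponential-type molecular potentials: D-dimensional thermodynamics with the exact centrifugal term and second-order accuracy at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the thermodynamics of the Klein–Gordon equation with the deformed five-parameter exponential-type potential (DFPEP) in $D\ge2$ dimensions. The centrifugal term is kept exact and all angular momenta are summed. Let $h$ be the semiclassical parameter, of the order of the reciprocal number of vibrational levels. We give an explicit formula for the bound-state partition function and prove that it yields $\ln Z$, $U/k_BT$, the entropy and the specific heat with error $O(h^2)$, uniformly for all temperatures. Its only quantum input is the total number of bound states. We show that this number equals its phase-space value with relative error $O(h^{1+\delta})$, $\delta>0$. For comparison, the uniform error of the Pitzer–Gwinn formula is exactly of order $h$, and every fixed three-term approximation of the centrifugal term gives an error that does not tend to zero.

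## 1. Introduction

Wave equations with exponential-type potentials are usually solved for $l\ne0$ by replacing $1/r^2$ with a function that makes the radial equation hypergeometric. Ikot et al. [1] did this for the $D$-dimensional Klein–Gordon equation with the DFPEP of Jia et al. [2],

$$V=p_1+p_2y+p_3y^2,\qquad y=\frac{e^{-2\alpha r}}{1-qe^{-2\alpha r}},\qquad q\ge-1. \tag{1}$$

When it has a well, this is the Tietz–Hua molecular potential [3]. The thermodynamic functions in [1] follow from three further steps: the non-relativistic limit, a fixed $l$, and the replacement of the sum over $n$ by an integral. Later work refined the centrifugal approximation and used Poisson summation [4–7].

A separate literature treats the whole rovibrational sum. Mayer and Mayer [8] give low-temperature corrections to the rigid rotor and harmonic oscillator. Pitzer and Gwinn [9] multiply the classical partition function by a harmonic quantum-to-classical ratio. This and other wide-range schemes have been developed and tested numerically [10–13]. Rigorous semiclassical expansions are known for bounded inverse temperature on compact manifolds [14]. We know of no error bound that holds through the rotational, vibrational and dissociation regimes together.

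The purpose of this work is to prove such a bound, to second order, for the relativistic problem with the true centrifugal term. Our formula joins the constructions of [8] and [9] and adds a threshold term. The semiclassical tools are established ones [15–18]. The new results are Theorems 1–3.

Section 2 counts the bound states. Section 3 derives the thermodynamic functions and Section 4 lists special cases. Section 5 compares the result with earlier approximations, and Section 6 concludes. Two auxiliary facts are proved in the Appendix.

## 2. Bound states of the Klein–Gordon equation in D dimensions

### 2.1 The radial problem

For equal scalar and vector potentials the equation is $-\Delta\psi=(E+\mu)(E-\mu-2V)\psi$. We take $p_3>0>p_2$, with the minimum $V_{\min}$ at $r_e>0$, and measure lengths in units of $1/2\alpha$. Then

$$V=V_{\min}+V_0W,\quad V_0=\frac{p_2^2}{4p_3},\quad W=\Big(\frac{1-z}{1-cz}\Big)^2,\quad z=e^{r_e-r},\quad c=qe^{-r_e}\in(-1,1).$$

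The radial domain is $r>r_0$, where $r_0=\ln q$ if $q>1$ and $r_0=0$ otherwise. We assume:

- **(A)** $\mu+V_{\min}>0$.
- **(B)** $W(r_0+)>1$, so that there is a repulsive core. This is automatic for $q\ge1$.
- **(C)** $q\le1$, or $c\le\frac13$, or $r_e\ge\sqrt3$.

With $E=\mu+2V_{\min}+2V_0\varepsilon$ the equation becomes

$$-h^2\Delta\psi=P\psi,\quad P=(1+\kappa\varepsilon)(\varepsilon-W),\quad h^2=\frac{\alpha^2}{V_0(\mu+V_{\min})},\quad \kappa=\frac{V_0}{\mu+V_{\min}}. \tag{2}$$

Bound states have $0<\varepsilon<1$. The case $\kappa=0$ is the Schrödinger equation and is included. We fix $c,r_e,\kappa,D$ and take $h$ small. The positive constants $C$ and $\gamma$ depend only on the fixed quantities.

Let $d_l$ be the number of spherical harmonics of degree $l$, and put

$$m=\tfrac{D-1}2,\quad K_D=\tfrac1{(D-2)!},\quad I_n=h(n+\tfrac12),\quad \Lambda_l=h^2l(l+D-2),\quad Q=P-\frac{\Lambda}{r^2}.$$

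In the sector $l$, the $n$th min–max value of $-h^2(1+\kappa\varepsilon)^{-1}\Delta+W$ is continuous and nonincreasing in $\varepsilon$. It therefore equals $\varepsilon$ at no more than one point $\varepsilon_{nl}\in(0,1)$. The number $N_l(\varepsilon)$ of levels below $\varepsilon$ is the number of negative directions of

$$\int\big(h^2|f'|^2-Q|f|^2\big)r^{D-1}dr,\qquad \Lambda=\Lambda_l. \tag{3}$$

Put $N=\sum_l d_lN_l$, and let $N_b=N(1)$ be the total number of bound states. The classical counterparts are

$$\Phi(\varepsilon,\Lambda)=\frac1\pi\int Q_+^{1/2}dr,\qquad N_{cl}(\varepsilon)=\frac{K_D}{h^D}\int_0^\infty\Phi\,\Lambda^{m-1}d\Lambda=\frac{D\int P_+^{D/2}r^{D-1}dr}{(2h)^D\,\Gamma(1+D/2)^2}. \tag{4}$$

**Lemma 1.** *Let $0\le\varepsilon\le1$, $\Lambda\ge0$ and $(\varepsilon,\Lambda)\ne(1,0)$. The set $\{Q\ge0\}$ is empty or an interval $[r_-,r_+]$. Its ends are simple zeros of $Q$ or coincide at a nondegenerate maximum.*

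*Proof.* For $r>r_e$ put $X=(1-cz)^{-1}$ and $Y=(1-z)^{-1}>1$. Then

$$F:=(\ln r^3W')'=\frac3r+1+Y-3X,\qquad F'=-\frac3{r^2}-\frac z{(1-z)^2}+\frac{3cz}{(1-cz)^2}.$$

If $c\le\frac13$, then $F'<0$. In general, at a zero of $F$,

$$F'=\frac{2Y-1}r-\frac{(2Y-1)^2+3}6,$$

which is negative when $r>\sqrt3$. If $q\le1$, then $X\le(1-e^{-r})^{-1}<\frac1r+\frac12+\frac r{12}$. Hence $F=0$ forces $Y<\frac12+\frac r4$, so $r>2$.

Under (C), therefore, $r^3W'$ rises to a single maximum and then falls to zero. So $W+\Lambda/((1+\kappa\varepsilon)r^2)$ has at most one local minimum, which is nondegenerate. On any final decreasing stretch it exceeds its limit $1$, and by (B) it exceeds $1$ near $r_0$. ∎

### 2.2 The levels

Write $w=1-W$, which is asymptotic to a multiple of $e^{-r}$. Define

$$\sigma^2=w(r_+)=1-\varepsilon+\frac{\Lambda}{(1+\kappa\varepsilon)r_+^2},$$

with $\sigma=0$ at $(\varepsilon,\Lambda)=(1,0)$. If $Q\le0$ everywhere, then $N_l=0$.

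**Lemma 2.** *If $\Lambda=\Lambda_l$ and $\max Q\ge0$, then*

$$\lfloor\Phi/h+\tfrac12-\eta\rfloor\le N_l(\varepsilon)\le\lfloor\Phi/h+\tfrac12+\eta\rfloor,\qquad\eta=C\min(1,h/\sigma). \tag{5}$$

*Where $\Phi>0$ and $\varepsilon<1$ we have $\Phi_\varepsilon\ge\gamma/\sigma$ and $|\Phi_{\varepsilon\varepsilon}|\le C\sigma^{-3}$. Near $(1,0)$ we have $|\partial_\varepsilon\sigma^2|\le C$.*

*Proof.* Let $J$ be a slightly larger interval than $[r_-,r_+]$. Since $Q<0$ outside $J$, $N_l$ lies between the Dirichlet and Neumann counts for (3) on $J$. Also $\Phi_\varepsilon=\frac1{2\pi}\int Q_\varepsilon Q^{-1/2}dr$, with $Q_\varepsilon\ge1$ on $[r_-,r_+]$.

*Away from $(1,0)$.* The parameters lie in a compact set and $\sigma\asymp1$. By Appendix A.1, locally in the parameters, $\Phi$ is analytic and there is an analytic coordinate $\zeta$ on $J$ with $Q=(2\Phi-\zeta^2)\zeta'^2$. The substitution $f=r^{-m}\zeta'^{-1/2}v$ turns (3) into

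$$\int\big(h^2|v'|^2+(\zeta^2-2\Phi+h^2\Psi)|v|^2\big)d\zeta \tag{6}$$

plus boundary terms $O(h^2)|v|^2$. Here $\Psi$ is analytic and independent of $h$.

The ends of $J$ are classically forbidden. By Agmon's estimate [17, Ch. 6], the relevant eigenvalues of $-h^2\partial_\zeta^2+\zeta^2$ are $h(2n+1)+O(e^{-\gamma/h})$ under either boundary condition. Since $\Psi$ is bounded, (5) follows. The derivative bounds follow from compactness.

*Near $(1,0)$.* Now $r_-$ is a uniformly simple zero and $r_+$ is large. For complex $|t|\le2$,

$$Q(r_++t)=(1+\kappa\varepsilon)\,\sigma^2\big(e^{-t}-1+O(1/r_+)\big). \tag{7}$$

For $r_e\le r\le r_+-1$ we have $w-Q/(1+\kappa\varepsilon)\le\sigma^2r_+^2/r^2\le w/2$. Hence

$$Q\asymp e^{-r},\qquad |Q'|+|Q''|\le Ce^{-r}. \tag{8}$$

Suppose $\sigma\ge Kh$, with $K$ a large constant, and end $J$ at $r_++1$. Olver's theorems [15, Ch. 6, Thm 2.2; Ch. 11, Thm 3.1] bound the errors of the Liouville–Green and Airy approximations, and of their derivatives, by the variation of an error-control function. There are three regions.

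- On $r\le r_e$ the error is $O(h)$.
- On $[r_e,r_+-1]$, by (8), it is $O(h\int e^{r/2}dr)=O(h/\sigma)$.
- On $|r-r_+|\le1$, by (7), there is a uniformly simple turning point with small parameter $h/\sigma$. The error is again $O(h/\sigma)$.

Either boundary condition selects the recessive solution up to an exponentially small error. The total phase is therefore $\pi\Phi/h+\pi/2+O(h/\sigma)$, and Sturm's theorem gives (5).

Suppose $\sigma<Kh$, and cut the domain at the point $R$ where $w(R)=4K^2h^2$. The same estimates give the count $\Phi/h+O(1)$ on $r<R$, because $\int_R^\infty Q_+^{1/2}=O(h)$. On $r>R$ we have $Q\le Ch^2e^{R-r}$ and $1\le(r/R)^{D-1}\le Ce^{(r-R)/2}$. The count there is at most that of the Neumann operator $-\partial_t^2-Ce^{-t/2}$ on $t>0$, which is a fixed finite number. This gives (5).

Finally, (7) gives $\Phi_\varepsilon\ge\gamma/\sigma$ and $\partial_\varepsilon\sigma^2=W'Q_\varepsilon/Q_r|_{r_+}=O(1)$. Write $\Phi$ as a contour integral over circles of fixed radius about $r_\pm$, joined along the real axis. Differentiating twice and using (7) and (8) gives $|\Phi_{\varepsilon\varepsilon}|\le C\sigma^{-3}$. ∎

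Let $\varepsilon=G(I,\Lambda)$ solve $\Phi(\varepsilon,\Lambda)=I$. It is analytic near the origin, where

$$G=G_1+G_2+\dots,\qquad G_1=\omega I+B\Lambda,\qquad G_2=aI^2+bI\Lambda+b'\Lambda^2,$$

$$\omega=\frac2{1-c},\quad B=\frac1{r_e^2},\quad a=-\frac{1+c+c^2+2\kappa}{(1-c)^2},\quad b=\frac{3(1-c)}{r_e^4}-\frac{3(1+c)}{r_e^3}-\frac{3\kappa}{(1-c)r_e^2}. \tag{9}$$

The values of $\omega$ and $a$ come from the elementary integral

$$\Phi(\varepsilon,0)=\sqrt{1+\kappa\varepsilon}\,\Big[1-\sqrt{1-\varepsilon}-\frac{c\varepsilon}{1+\sqrt{1-c^2\varepsilon}}\Big]. \tag{10}$$

For $\kappa=0$, $b$ is the $\Lambda$-derivative of the harmonic frequency at the minimum of $W+\Lambda/r^2$. Its dependence on $\kappa$ follows from $G=G_{\kappa=0}\big(I/\sqrt{1+\kappa G},\,\Lambda/(1+\kappa G)\big)$. The value of $b'$ will not be needed.

**Lemma 3.** *There is $\varepsilon_1>0$ such that, whenever $\varepsilon_{nl}$ or $G(I_n,\Lambda_l)$ is at most $2\varepsilon_1$,*

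$$\varepsilon_{nl}=G(I_n,\Lambda_l)+O(h^2),\qquad \varepsilon_{nl}-\varepsilon_{00}=\big[G(I_n,\Lambda_l)-G(I_0,0)\big]\big(1+O(h^2)\big). \tag{11}$$

*Proof.* Apply A.1 again, now to $2\Phi-\zeta^2-h^2\Psi$ in (6), with parameters $(\varepsilon,\Lambda,h^2)$ near zero. The new coordinate is $\zeta+O(h^2)$, so the new remainder in (6) is $O(h^4)$. The new action is analytic and equals $\Phi+O(h^2)$. Inverting it gives

$$\varepsilon_{nl}=G(I_n,\Lambda_l)+h^2\tilde G(I_n,\Lambda_l,h^2)+O(h^4)$$

with $\tilde G$ analytic. Now subtract the case $n=l=0$. The bracket in (11) is comparable to $hn+\Lambda_l$, which is at least $h^2$ for every excited level. ∎

### 2.3 The number of states

**Lemma 4.** *For $g\in C^1[0,1]$,* $\ \int_0^1g\,(N-N_{cl})\,d\varepsilon=O(h^{2-D}\|g\|_{C^1})$.

*Proof.* Put $M_l(\varepsilon)=\lfloor\Phi(\varepsilon,\Lambda_l)/h+\frac12\rfloor$. Let $K$ be a large constant and $Kh^2\le\varepsilon\le1-Kh^2$. Then $\sigma^2\ge Kh^2$, so a shift of $\varepsilon$ by $Kh^2$ increases $\sigma$ by at most a factor independent of $K$. By Lemma 2 the shift changes $\Phi$ by more than $h\eta$, unless it takes $\Phi$ to zero. In either case

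$$M_l(\varepsilon-Kh^2)\le N_l(\varepsilon)\le M_l(\varepsilon+Kh^2).$$

Both counts are monotone and $O(1/h)$, so $\int_0^1|N_l-M_l|\,d\varepsilon=O(h)$.

Next, $M_l=\Phi/h+S(\Phi/h)$, where $S(x)=\lfloor x+\frac12\rfloor-x$ has a bounded primitive. On the interval where $\Phi>0$, $1/\Phi_\varepsilon$ is bounded and its derivative is $O(1/\sigma)=O((1-\varepsilon)^{-1/2})$. Integration by parts gives $\int gS(\Phi/h)\,d\varepsilon=O(h\|g\|_{C^1})$. The contributing values of $l$ have total multiplicity $O(h^{1-D})$, so we may replace $N$ by $h^{-1}\sum d_l\Phi(\varepsilon,\Lambda_l)$.

The difference between this sum and $N_{cl}$ is $(\pi h)^{-1}\int\Delta_{1/2}(r^2P)\,dr/r$, where

$$\Delta_p(t)=\sum d_l(t-\Lambda_l)_+^p-K_Dh^{1-D}\int_0^\infty(t-\Lambda)_+^p\Lambda^{m-1}d\Lambda.$$

By (A1), $\Delta_1=O(h^{3-D})$ for bounded $t$. Therefore

$$\Delta_{3/2}(t)=\tfrac34\int_0^t(t-s)^{-1/2}\Delta_1(s)\,ds=O(h^{3-D}\sqrt t).$$

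Since $\Delta_{1/2}=\frac23\Delta_{3/2}'$ and $P_\varepsilon\ge1$ where $P\ge0$, we can integrate by parts in $\varepsilon$ at fixed $r$. The result is $O\big(h^{2-D}\|g\|_{C^1}\int_{w>0}r^{-2}\sqrt w\,dr\big)$. ∎

We count $N_b$ by the lattice-point method used for the disk in [18]. Put $\phi(\lambda)=\Phi(1,\lambda^2)$. This function is analytic on an interval $(0,\lambda_*]$ and vanishes beyond it.

**Theorem 1.** *The function $\phi''$ has finitely many zeros in $(0,\lambda_*]$. Let $k$ be their largest order, with $k=1$ if there are none, and let $\delta=1/(k+2)$. Then*

$$N_b=N_{cl}(1)\big(1+O(h^{1+\delta})\big).$$

*In particular, the relative error is $O(h^{4/3})$ unless $\phi''$ has a multiple zero.*

*Proof.* We have $-\pi\phi'=\int r^{-1}(r^2P/\lambda^2-1)^{-1/2}dr$. For small $\lambda$, the part of this integral below a fixed large radius is $\lambda$ times an analytic function of $\lambda^2$. In the remaining part use $t=\ln(r^2P)\le t_0$ as variable. Then $dr/r=-j(t)\,dt$, with $j\sim|t|^{-1}$ and $j'\sim t^{-2}$ as $t\to-\infty$. This part equals

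$$\int_0^{t_0-2\ln\lambda}j(2\ln\lambda+x)\,(e^x-1)^{-1/2}dx.$$

Differentiating, and using $\int_0^\infty(e^x-1)^{-1/2}dx=\pi$, gives

$$\phi''(\lambda)\sim-\frac1{2\lambda\ln^2\lambda}\qquad(\lambda\to0). \tag{12}$$

So $\phi''$ has finitely many zeros, and $\phi'$ has bounded variation.

Let $\nu=l+D/2-1$, so that $\sqrt{\Lambda_l}=h\nu+O(h/(l+1))$. At $\varepsilon=1$ and $l\ge1$ we have $r_+=O(|\ln h|)$ and $\sigma\asymp\sqrt{\Lambda_l}/r_+$. Hence (5) holds with $\Phi$ replaced by $\phi(h\nu)$ and with $\eta_l=C|\ln h|/(l+1)$. It also shows that $N_l(1)=0$ for $h\nu>\lambda_*$. The midpoint rule, as in A.2, gives

$$h^{-1}\sum d_l\,\phi(h\nu)=N_{cl}(1)+O(h^{2-D}),\qquad\text{and also}\qquad\sum d_l\eta_l=O(h^{2-D}\ln^2h).$$

It remains to bound $\sum d_lS(\phi(h\nu)/h\pm\eta_l)$. Divide the range of $\lambda=h\nu$ dyadically towards $0$ and towards each zero of $\phi''$. On each piece, enlarge $\eta_l$ to its maximum, so that it is constant.

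Van der Corput's theorem [19, Ch. 2] states that if $|f''|\asymp\vartheta$ on an interval of length $L$, then $\sum S(f(l))=O(L\vartheta^{1/3}+\vartheta^{-1/2}+1)$. Here $f''=h\phi''$.

- By (12), the pieces near $0$ contribute $O(h^{-2/3})$ in total. So do the pieces on which $|\phi''|\asymp1$.
- Near a zero of $\phi''$, the points within distance $h^\delta$ contribute $O(h^{\delta-1})$ trivially.
- A piece at distance $x\ge h^\delta$ from such a zero contributes $O(xh^{-2/3}+(hx^k)^{-1/2})$. These sum to $O(h^{\delta-1})$.

The weights $d_l$ are monotone and $O(h^{2-D})$. Partial summation therefore gives $O(h^{1-D+\delta})$. ∎

## 3. Thermodynamic properties

### 3.1 Partition function

Energies are measured from the exact ground state in units of $2V_0$, and $\beta$ is the corresponding inverse temperature. The exact bound-state partition function is

$$Z(\beta)=\sum_{n,l}d_l\,e^{-\beta(\varepsilon_{nl}-\varepsilon_{00})}.$$

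Define

$$u=\beta h\omega,\qquad s=\beta h^2B,\qquad\Theta(s)=\sum_ld_le^{-sl(l+D-2)},\qquad R(s)=-s\Theta'/\Theta,$$

$$Z_{cl}=\int_0^1e^{-\beta\varepsilon}dN_{cl}(\varepsilon),\qquad Z_*=Z_{cl}+e^{-\beta}\big(N_b-N_{cl}(1)\big),$$

$$\Xi=\frac{ah}\omega\Big[\frac2u-\frac u{2\sinh^2(u/2)}\Big]+\frac{bh}B\Big[\frac mu-\frac{R(s)}2\coth\frac u2\Big].$$

Our formula is

$$\boxed{\,Z_{app}=Z_*\cdot\frac u{1-e^{-u}}\cdot\frac{s^m\,\Theta(s)}{K_D\Gamma(m)}\cdot e^{\Xi}\,} \tag{13}$$

**Theorem 2.** *Assume (A)–(C). For every $j\ge0$ and all small $h$,*

$$\big|(\beta\partial_\beta)^j(\ln Z-\ln Z_{app})\big|\le C_jh^2\qquad\text{for all }0<\beta<\infty. \tag{14}$$

*If $Z_*$ is replaced by $Z_{cl}$, so that no quantum input is used, the bound is $C_j(h^2+h^{1+\delta}e^{-\beta/2})$.*

*Proof.* We prove $Z/Z_{app}=1+O(h^2)$ in a sector $|\arg\beta|\le\theta$. Cauchy's estimate on discs of radius $\beta\sin\theta$ then gives (14). Put $T=1/|\beta|$.

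Since $N_{cl}\asymp h^{-D}\varepsilon^{m+1}$, we have $Z_{cl}\asymp h^{-D}(1+\beta)^{-m-1}$ for real $\beta$. Let $f$ be any of $Z_{cl}$, $\Theta$ and $(1-e^{-u})^{-1}$. Then $f$ is the Laplace transform of a positive measure, and $\beta f'/f$ is bounded for real $\beta$. So

$$|f(\beta)-f(\operatorname{Re}\beta)|\le C\tan\theta\,f(\operatorname{Re}\beta),$$

and $|f(\beta)|\asymp f(|\beta|)$ if $\theta$ is small. Theorem 1 now gives

$$Z_*/Z_{cl}=1+O\big(h^{1+\delta}(1+|\beta|)^{m+1}e^{-\operatorname{Re}\beta}\big).$$

This shows that $|Z_*|\asymp|Z_{cl}|$, and that the last assertion follows from (14).

*Range $T\ge1$.* Lemma 4 gives

$$e^{-\beta\varepsilon_{00}}Z=e^{-\beta}N_b+\beta\int_0^1e^{-\beta\varepsilon}N\,d\varepsilon=Z_*\big(1+O(h^2)\big).$$

Both $e^{\beta\varepsilon_{00}}$ and $u/(1-e^{-u})$ equal $e^{u/2}(1+O(h^2))$. By (A2), the rotor factor in (13) is $1+O(s)$ and $R=m+O(s)$. Hence $\Xi=O(h^2)$, which settles this range.

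*Preparation for $T\le1$.* Choose a smooth $\chi$ that equals $1$ near $0$ and vanishes for $\varepsilon\ge\varepsilon_1$. Taylor expansion gives

$$\chi(G)e^{-\beta G}=e^{-\beta G_1}(1-\beta G_2)+T^2\,f_T(I/T,\Lambda/T). \tag{15}$$

The function $f_T(x,y)$ and each of its derivatives is $O(e^{-\gamma(x+y)})$, uniformly in $\beta$.

Let $\langle\cdot\rangle_q$ be the average with weights $d_le^{-\beta G_1(I_n,\Lambda_l)}$. Let $\langle\cdot\rangle_c$ be the average with weight $K_Dh^{-D}e^{-\beta G_1}\Lambda^{m-1}dI\,d\Lambda$. The total weights are

$$Z_q=\frac{\Theta(s)}{2\sinh(u/2)},\qquad Z_c=\frac{K_D\Gamma(m)}{u\,s^m}.$$

Put $X_q=\beta\langle G_2\rangle_q$ and $X_c=\beta\langle G_2\rangle_c=O(T)$. Integrate (15), and note that the rest of $Z_*$ is $O(h^{-D}e^{-\gamma/T})$. This gives

$$Z_*=Z_c(1-X_c+\tau),\qquad\tau=O(T^2). \tag{16}$$

The oscillator moments are

$$\langle n+\tfrac12\rangle_q=\tfrac12\coth\tfrac u2,\qquad\langle(n+\tfrac12)^2\rangle_q=\tfrac14+\frac1{2\sinh^2(u/2)}.$$

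Also $\beta(\langle\Lambda^2\rangle_q-\langle\Lambda^2\rangle_c)=O(T\min(1,|s|))=O(h^2)$, by (A2). Consequently

$$\Xi=X_c-X_q+\tfrac14\beta ah^2+O(h^2). \tag{17}$$

*Range $h\le T\le1$.* Split each term of $Z$ using $1=\chi+(1-\chi)$. Use (11) for the first part. For the second part, integrate by parts and use Lemma 4 with $g=((1-\chi)e^{-\beta\varepsilon})'$, whose $C^1$ norm is $O(e^{-\gamma/T})$. With $E_0=G(I_0,0)$ we obtain

$$e^{-\beta E_0}Z=Z_*+\mathcal D\big[\chi(G)e^{-\beta G}\big]+O(h^2)|Z_c|.$$

Here $\mathcal D$ denotes the sum over $(I_n,\Lambda_l)$ with weights $d_l$, minus the integral against $K_Dh^{-D}\Lambda^{m-1}dI\,d\Lambda$.

Let $f$ be any function with the bounds of $f_T$. The midpoint rule in $I$ and (A2) in $\Lambda$ give

$$\mathcal D[f(I/T,\Lambda/T)]=O(h^2/T^2)\,|Z_c|.$$

So the last term of (15) contributes $O(h^2)|Z_c|$. The same estimate gives

$$A:=Z_q/Z_c=1+O(h^2/T^2),\qquad X_q-X_c=O(h^2/T).$$

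Using (15) and (16),

$$e^{-\beta E_0}Z/Z_c=A(1-X_q)+\tau+O(h^2)=A\,(1-X_c+\tau)\,e^{X_c-X_q}+O(h^2).$$

The second equality holds because $(A-1)\tau$, $(X_c-\tau)(X_q-X_c)$ and $(X_q-X_c)^2$ are all $O(h^2)$. Finally, $\beta E_0=\frac u2+\frac14\beta ah^2+O(h^2)$. With (16) and (17), this gives $Z=Z_{app}(1+O(h^2))$.

*Range $T\le h$.* Levels above $\varepsilon_1$ contribute $O(h^{-D}e^{-\gamma/h})$. For the others put $x=(hn+\Lambda_l)/T$, so that $h+hn+\Lambda_l\le h(1+x)$. By (11) and Taylor's theorem,

$$e^{-\beta(\varepsilon_{nl}-\varepsilon_{00})}=e^{-\beta G_1(hn,\Lambda_l)}\Big(1-\beta G_2(I_n,\Lambda_l)+\tfrac14\beta ah^2\Big)+O(h^2e^{-\gamma x}).$$

Extending the sum to all $n$ and $l$ costs an exponentially small error. Hence

$$Z=\frac{\Theta(s)}{1-e^{-u}}\Big(1-X_q+\tfrac14\beta ah^2+O(h^2)\Big).$$

In this range $X_q-\frac14\beta ah^2$ and $X_c$ are $O(h)$, and $\tau=O(h^2)$. Equations (16) and (17) give the same expression for $Z_{app}$. ∎

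### 3.2 Mean energy U

The case $j=1$ of (14) gives, uniformly in $\beta$,

$$\beta U=-\beta\partial_\beta(\ln Z_*+\Xi)+\Big[\frac u{e^u-1}-1\Big]+\big[R(s)-m\big]+O(h^2).$$

### 3.3 Free energy F and entropy

Likewise $\beta F=-\ln Z_{app}+O(h^2)$. The entropy, in units of $k_B$, is $(1-\beta\partial_\beta)\ln Z_{app}+O(h^2)$.

### 3.4 Specific heat

The cases $j=1,2$ give

$$\frac{C_v}{k_B}=\beta^2\partial_\beta^2(\ln Z_*+\Xi)+\Big[\frac{u^2}{4\sinh^2(u/2)}-1\Big]+\big[s^2(\ln\Theta)''-m\big]+O(h^2).$$

This single expression covers the freezing of rotation at $\beta\sim h^{-2}$, the freezing of vibration at $\beta\sim h^{-1}$, and the dissociation range $\beta\lesssim1$.

## 4. Special cases

### 4.1 Manning–Rosen and Morse potentials

For $q=1$ we obtain the Manning–Rosen (Deng–Fan) well. Here $c=e^{-r_e}$, and (B) and (C) always hold.

For $q=0$ we obtain the Morse potential, and (B) reads $r_e>\ln2$. In its non-relativistic form, $\omega=2$, $a=-1$ and $b=3(1-r_e)/r_e^4$.

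### 4.2 Fixed angular momentum

The sum considered in [1] has $l$ fixed. For it,

$$\sum_ne^{-\beta(\varepsilon_{nl}-\varepsilon_{0l})}=\Big[e^{-\beta}N_l(1)+\frac\beta h\int_0^1e^{-\beta\varepsilon}\Phi(\varepsilon,0)\,d\varepsilon\Big]\frac{u\,e^{\Xi_0}}{1-e^{-u}}\,\big(1+O_l(h^2)\big),$$

uniformly in $\beta$. Here $\Phi(\varepsilon,0)$ is given by (10), and $\Xi_0$ is the first term of $\Xi$.

The proof is that of Theorem 2 with the sum over $l$ omitted. Since $\Lambda_l=O(h^2)$, we may set $\Lambda=0$ in the relative estimate (11). We may do the same in the single-channel part of Lemma 4, because $\Phi(\varepsilon-C\Lambda_l,0)\le\Phi(\varepsilon,\Lambda_l)\le\Phi(\varepsilon,0)$.

## 5. Comparison with earlier approximations

The rovibrational Pitzer–Gwinn formula is (13) with $Z_*$ replaced by $Z_{cl}$ and $\Xi$ omitted.

The scheme of [1], like the Greene–Aldrich and Pekeris-type schemes discussed in [5], replaces $1/r^2$ in the reduced radial equation by $\rho=c_0+c_1y+c_2y^2$. Fix any such $\rho$ that is positive on $r>r_0$. Let $C_v^\rho$ be the specific heat of its bound levels with $\varepsilon<1$, assumed finite in number and summed over $l$ with weights $d_l$.

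**Theorem 3.** *(i) The Pitzer–Gwinn specific heat satisfies $\gamma h\le\sup_\beta|C_v^{PG}-C_v|/k_B\le Ch$.*

*(ii) For every such $\rho$, $\ \liminf_{h\to0}\sup_\beta|C_v^\rho-C_v|>0$.*

*Proof.* (i) We have $\Xi=O(h)$ throughout the sector, so Theorem 2 gives the upper bound. At fixed $u$ we have $\Xi=h\xi(u)+O(h^2)$, where

$$\xi=\frac a\omega\Big[\frac2u-\frac u{2\sinh^2(u/2)}\Big]+\frac{mb}B\Big[\frac1u-\frac12\coth\frac u2\Big].$$

Since $a<0$, $\xi$ has a double pole at $u=2\pi i$, so $\xi''\not\equiv0$. The error in $C_v/k_B$ at fixed $u$ has modulus $h|u^2\xi''(u)|+O(h^2)$, which gives the lower bound.

(ii) By Lemma 4 and Theorem 1, the normalized counting measure of the exact levels tends to $dN_{cl}/N_{cl}(1)$. This measure has support $[0,1]$.

Suppose the supremum tends to zero along a sequence of $h$. Pass to a subsequence along which the normalized counting measure for $\rho$ converges weakly. The logarithms of the Laplace transforms of the two limits have equal second derivatives, so the limits are translates of each other. Both are carried by $[0,1]$, so they coincide.

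For fixed $\varepsilon<1$, the one-dimensional Weyl law in each channel shows that the count for $\rho$ is asymptotic to (4), with $\rho^{-m}$ in place of $r^{D-1}$. Hence, for some constant $K>0$,

$$\int(\varepsilon-W)_+^{D/2}\big(\rho^{-m}-Kr^{D-1}\big)\,dr=0\qquad(0<\varepsilon<1).$$

Uniqueness for Abel's integral equation gives

$$\int_{W<\varepsilon}\rho^{-m}dr=K\int_{W<\varepsilon}r^{D-1}dr.$$

Let $\varepsilon\to1$. The right side grows like $r_+^D$. The left side grows linearly in $r_+$ if $c_0>0$, and exponentially if $c_0=0$. This is a contradiction. ∎

Thus no fixed choice of the adjustable constants in [1] gives the correct rovibrational thermodynamics, even in the limit of many levels.

## 6. Conclusions

Formula (13) gives the relativistic thermodynamics of the DFPEP in every dimension $D\ge2$, with the exact centrifugal term and with error $O(h^2)$ at all temperatures. The Pitzer–Gwinn formula has error of order $h$, and fixed three-term centrifugal approximations have error of order one.

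The results are asymptotic in $h$, and we have not evaluated the constants or made numerical tests. As in [1], only bound states enter $Z$. Potentials without a repulsive core, such as the Hulthén potential, are not covered. Neither are the parameters with $q>1$ that violate (C).

## Appendix A

### A.1 Normal form at a pair of turning points

Let $Q$ be analytic in $r$ and in some parameters. We seek an analytic function $\Phi$ of the parameters and an analytic coordinate $\zeta$, with $\zeta'>0$, such that

$$Q=(2\Phi-\zeta^2)\zeta'^2.$$

When $\Phi>0$, integration shows that $\Phi=\pi^{-1}\int Q_+^{1/2}dr$. For two distinct simple zeros, $\zeta$ is the usual Liouville coordinate [16], defined by

$$\int_{r_-}^r\sqrt Q\,dr=\int_{-\sqrt{2\Phi}}^\zeta\sqrt{2\Phi-t^2}\,dt.$$

Near a nondegenerate maximum with value zero, we use Moser's deformation argument, as in the isochore Morse lemma [20]. The Morse lemma gives $Q=A-x^2$ and $dr=g(x)\,dx$, with $g>0$. Treat $A$ as an independent small complex parameter. Let $g_0$ be the mean of $g$ on $[-\sqrt A,\sqrt A]$ with weight $\sqrt{A-x^2}$, and set

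$$k(x)=(A-x^2)^{-3/2}\int_{-\sqrt A}^x(g-g_0)\sqrt{A-t^2}\,dt.$$

The integral may start at either root, so $k$ is holomorphic on a fixed disc in $x$. It is uniformly bounded on the boundary of that disc. By the maximum principle and the removable singularity theorem, it is jointly holomorphic, also at $A=0$.

Put $g_t=g_0+t(g-g_0)$, and let $\varphi_t$ be the flow of the vector field $-(A-x^2)k/g_t$. The pullback of $g_t\sqrt{A-x^2}\,dx$ by $\varphi_t$ has zero $t$-derivative. Hence $\zeta=\sqrt{g_0}\,\varphi_1^{-1}(x)$ and $2\Phi=g_0A$ have the required property. If $Q$ is already in normal form, then $g=1$ and the transformation is the identity.

### A.2 Sums over angular momentum

We use the following standard estimate; sharper forms are given in [21]. For $t\ge0$,

$$\sum_ld_l\big(t-l(l+D-2)\big)_+=K_D\int_0^t(t-y)\,y^{m-1}dy+O(1+t^m). \tag{A1}$$

To prove it, put $\nu_0=D/2-1$ and $\nu=l+\nu_0$. Then $l(l+D-2)=\nu^2-\nu_0^2$ and $d_l=2K_D\nu^{D-2}+O(\nu^{D-4})$. The remainder vanishes for $D\le4$, except that $d_0=1$ when $D=2$.

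The error of the midpoint rule is bounded by the total variation of the derivative of the summand, which is $O(1+t^m)$. For $D=2$ use the trapezoidal rule instead. The shift by $\nu_0^2$, the remainder in $d_l$ and the lower end of the sum also contribute $O(1+t^m)$. This proves (A1).

For smooth, rapidly decreasing $f$, write $f(x)=\int_0^\infty f''(y)(y-x)_+\,dy$. Then (A1) gives, for $0<s\le1$,

$$s^m\sum_ld_l\,f\big(sl(l+D-2)\big)=K_D\int_0^\infty f\,y^{m-1}dy+O\Big(s\int_0^\infty|f''|(1+y^m)\,dy\Big). \tag{A2}$$

## References

1. A. N. Ikot, B. C. Lütfüoğlu, M. I. Ngwueke, M. E. Udoh, S. Zare, H. Hassanabadi, Eur. Phys. J. Plus **131**, 419 (2016).
2. C.-S. Jia, Y. Zhang, X.-L. Zeng, L.-T. Sun, Commun. Theor. Phys. **36**, 641 (2001).
3. F. M. Fernández, arXiv:2606.00378.
4. M. L. Strekalov, Chem. Phys. Lett. **439**, 209 (2007).
5. D. Nath, A. K. Roy, arXiv:2205.09590.
6. U. S. Okorie, A. N. Ikot, E. O. Chukwuocha, arXiv:2001.04799.
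7. M. A. Sadoun, R. Zamoum, A. Touati, arXiv:2601.04806.
8. J. E. Mayer, M. G. Mayer, *Statistical Mechanics* (Wiley, 1940).
9. K. S. Pitzer, W. D. Gwinn, J. Chem. Phys. **10**, 428 (1942).
10. A. D. Isaacson, D. G. Truhlar, J. Chem. Phys. **75**, 4090 (1981).
11. J. Tellinghuisen, in *Modern High Temperature Science* (Humana, 1984).
12. F. V. Prudente, A. Riganelli, A. J. C. Varandas, J. Phys. Chem. A **105**, 5272 (2001).
13. M. Buchowiecki, *On the complementarity of the harmonic oscillator model and the classical Wigner–Kirkwood corrected partition functions of diatomic molecules* (2020).
14. C. Bär, F. Pfäffle, arXiv:0805.0704.
15. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
16. F. W. J. Olver, Phil. Trans. R. Soc. A **278**, 137 (1975).
17. M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge, 1999).
18. Y. Colin de Verdière, arXiv:1104.2233, and the earlier work of Kuznetsov and Fedosov cited there.
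19. E. Krätzel, *Lattice Points* (Kluwer, 1988).
20. Y. Colin de Verdière, J. Vey, Topology **18**, 283 (1979).
21. D. Buoso, P. Luzzini, L. Provenzano, J. Stubbe, arXiv:2205.14537.
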